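# The optimal lifespan of the high-field approximation for translation-invariant magnetic Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nenciu, Richman and Sparber derived an effective dynamics for a particle in the strong vector potential $\varepsilon^{-\alpha-1}(0,0,|X|^\alpha\Theta(\theta))$, with $\Theta>0$. They proved that it is stable, with error $O(\varepsilon(1+|t|))$, under polynomially bounded, translation-invariant perturbations vanishing for $|X|<r_0$. We show that stability persists up to time
$$\exp\Big[\Big(\frac{r_0^{\alpha+1}\min\Theta}{\alpha+1}+o(1)\Big)\varepsilon^{-\alpha-1}\Big],$$
and that both the power and the constant are optimal. Our estimates are uniform over all perturbations outside the cylinder $|X|<r_0$, and the effective dynamics applies to all $L^2$ data. We also allow $\Theta$ to vanish and change sign, as it does for multipole fields, and determine the optimal power and constant in that case.

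## 1. Introduction

### 1.1. Setting and known results

Let $A(x)=|x|^\alpha\Theta(\theta)$ on $\mathbb R^2$, where $\alpha>0$ and $\Theta$ is a real continuous function of the polar angle. After the rescaling $x=X/\varepsilon$, the Schrödinger equation with vector potential $\varepsilon^{-\alpha-1}(0,0,A(X))$ becomes
$$i\varepsilon^2\partial_t\psi=H_\varepsilon\psi,\qquad H_\varepsilon=-\Delta_x+(\varepsilon D_z+A(x))^2,\qquad D_z=-i\partial_z. \tag{1}$$
Under the Fourier transform $z\to p$, the operator $H_\varepsilon$ is the direct integral of the operators $H(\varepsilon p)$, where
$$H(k)=-\Delta+(k+A)^2\quad\text{on }L^2(\mathbb R^2).$$

Write $U_0(t)=e^{-itH_\varepsilon/\varepsilon^2}$. Adding a real function $\mathfrak a\in L^\infty_{\rm loc}(\mathbb R^2)$ to $A(X)$ replaces $A(x)$ in (1) by $A(x)+\varepsilon^{-\alpha}\mathfrak a(\varepsilon x)$. We call the resulting Hamiltonian $H_\varepsilon^{\mathfrak a}$ and its group $U_{\mathfrak a}(t)$.

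To my knowledge, the best previous results for this problem are those of Nenciu, Richman and Sparber [NRS]. They assume $\Theta>0$ and prove the following.

* **Effective dynamics** (Theorem 2.5). For data $\chi(x)a(z)$, with $\chi$ a suitable eigenfunction of $H(0)$ and $\hat a$ compactly supported, the solution follows a drift and effective-mass dynamics up to $O(\varepsilon(1+|t|))$. For general $L^2$ data the error is $o(1)(1+|t|)$ (Proposition 2.6).
* **Stability** (Theorem 3.3, with the momentum cutoff used in its proof). If $\mathfrak a$ is polynomially bounded and vanishes for $|X|<r_0$, and $P$ is an eigenprojection of $H(0)$, then
$$\big\|(U_{\mathfrak a}(t)-U_0(t))P\,\mathbf 1_{\{|D_z|\le p_0\}}\big\|\le C\varepsilon(1+|t|). \tag{2}$$

Their proof of (2) uses almost invariant subspaces. Carried to higher order, it gives $C_N(\varepsilon+\varepsilon^N|t|)$ for each $N$.

For radial potentials at fixed field strength, band functions and propagation were studied by Yafaev [Y] and Geniet [G]. Exponential time scales are classical for double wells [HS, S2] and shape resonances [CDKS], under hypotheses on the potential outside the well.

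### 1.2. Hypotheses

We replace the condition $\Theta>0$ by a weaker one.

**(H)** One of the following holds.

* $\Theta$ has no zeros. We then put $m=0$ and $c=\min|\Theta|$.
* $\Theta$ has finitely many zeros $\theta_j$, near which $|\Theta(\theta)|=(c_j+o(1))|\theta-\theta_j|^{m_j}$, with $c_j>0$ and $0<m_j<\alpha$. We then put $m=\max m_j$ and $c=\min\{c_j:m_j=m\}$.

The restriction $m_j<\alpha$ is needed for confinement. Without it, $A$ is bounded on a half-strip and $H(0)$ does not have compact resolvent.

Let $\nu_m$ be the bottom of the spectrum of $-d^2/dy^2+|y|^{2m}$ on $\mathbb R$. Here $|y|^0=1$, so $\nu_0=\nu_1=1$. Fix $r_0>0$ and set
$$\gamma=\frac{\alpha+1}{m+1}>1,\qquad \kappa=\sqrt{\nu_m}\,c^{1/(m+1)},\qquad S=\frac{\kappa r_0^\gamma}{\gamma},\qquad T(s)=\exp(s\varepsilon^{-\gamma}).$$
In the setting of [NRS], $\gamma=\alpha+1$ and $S=r_0^{\alpha+1}\min\Theta/(\alpha+1)$. For the multipole $A=\operatorname{Re}(x_1+ix_2)^n$ with $n\ge2$, we have $\gamma=(n+1)/2$ and $\kappa=\sqrt n$.

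Put $R=r_0/\varepsilon$ and $\mathcal C=\{|x|<R\}\times\mathbb R$.

A **local solution** is a function $\psi\in C(\mathbb R;L^2(\mathbb R^3))$ that solves (1) in distributions on $\mathbb R\times\mathcal C$. No equation is imposed outside $\mathcal C$.

A family of unitary operators $U(t)$ with $U(0)=I$ is **admissible** if $U(\cdot)g$ is a local solution for every $g\in L^2(\mathbb R^3)$.

Every self-adjoint extension of $H_\varepsilon|_{C_c^\infty(\mathcal C)}$ generates an admissible group. In particular, $U_{\mathfrak a}$ is admissible whenever $\mathfrak a$ vanishes for $|X|<r_0$. More generally, the exterior electric and magnetic potentials may have any size and may depend on $z$, $t$ and $\varepsilon$, provided a unitary propagator exists.

### 1.3. Results

We assume (H) throughout. For $\sigma>0$, define
$$\Lambda=\sigma\varepsilon^{2-2\gamma},\qquad \Pi=\mathbf 1_{[0,\Lambda]}(H_\varepsilon)\,\mathbf 1_{[0,\Lambda]}(\varepsilon^2D_z^2).$$
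The projection $\Pi$ commutes with $U_0$, and $\Lambda\to\infty$ as $\varepsilon\to0$.

**Theorem 1 (stability).** *Let $0<\delta<S$. There are $\sigma,\varepsilon_0>0$, depending only on $A,r_0,\delta$, such that for $\varepsilon<\varepsilon_0$, every admissible $U$ and every $t\in\mathbb R$,*
$$\|(U(t)-U_0(t))\Pi\|\le\frac{1+|t|}{T(S-\delta)}. \tag{3}$$
*For each eigenprojection $P$ of $H(0)$, there is a constant $C$, independent of $U,t,\varepsilon$, such that*
$$\big\|(U(t)-U_0(t))P(1+D_z^2)^{-1}\big\|\le C\varepsilon^{2\gamma-1}+\frac{|t|}{T(S-\delta)}. \tag{4}$$

For $\Theta>0$, estimate (4) improves both terms of (2). The term $\varepsilon$ becomes $\varepsilon^{2\alpha+1}$, and the coefficient of $|t|$ becomes exponentially small.

As explained in Section 2, $H(k)$ has an orthonormal eigenbasis $\chi_n(k)$ with eigenvalues $\lambda_n(k)$, all real analytic in $k$. Write $\chi_n=\chi_n(0)$ and define the unitary group
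$$U_{\rm eff}(t)\sum_n\chi_n(x)a_n(z)=\sum_n\chi_n(x)\,e^{-it\lambda_n(\varepsilon D_z)/\varepsilon^2}a_n(z).$$

**Theorem 2 (effective dynamics).** *Let $0<\delta<S$. Let $\psi^\varepsilon$ be any local solutions with $\psi^\varepsilon(0)=\psi_0$ and $\|\psi^\varepsilon(t)\|\le\|\psi_0\|$. Put*
$$\mathcal E_\varepsilon=\sup_{|t|\le T(S-\delta)}\|\psi^\varepsilon(t)-U_{\rm eff}(t)\psi_0\|.$$
*The following hold as $\varepsilon\to0$, uniformly in the choice of $\psi^\varepsilon$.*

*(a) $\mathcal E_\varepsilon\to0$ for every $\psi_0\in L^2(\mathbb R^3)$.*

*(b) If $\psi_0=\chi_na$ with $a\in H^s(\mathbb R)$ and $0<s\le1$, then $\mathcal E_\varepsilon\le C\varepsilon^s\|a\|_{H^s}$.*

*(c) If $\psi_0=\chi_na$ and $\lambda_{n,N}$ is the Taylor polynomial of $\lambda_n$ at $0$ of degree $N\ge2$, then for all $t$,*
$$\big\|\psi^\varepsilon(t)-\chi_ne^{-it\lambda_{n,N}(\varepsilon D_z)/\varepsilon^2}a\big\|\le C(\varepsilon+\varepsilon^{N-1}|t|)\|a\|_{H^{N+1}}.$$

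The case $N=2$ of (c) contains Theorem 2.5 of [NRS]. In Theorem 2 the exterior dynamics need not be linear.

**Theorem 3 (optimality).** *Let $\chi$ be the normalized positive ground state of $H(0)$, and let $\delta>0$. There is a bounded, compactly supported, $\varepsilon$-independent $\mathfrak a$, vanishing for $|X|<r_0$, such that (a)–(c) below hold.*

*(a) For all small $\varepsilon$ there are a time $0<t_\varepsilon\le T(S+\delta)$ and a normalized $a_\varepsilon$ with $\operatorname{supp}\hat a_\varepsilon\subset[-\varepsilon,\varepsilon]$, such that*
$$\|\mathbf 1_{\mathcal C}U_{\mathfrak a}(t_\varepsilon)\chi a_\varepsilon\|\to0,\qquad \|(U_{\mathfrak a}(t_\varepsilon)-U_0(t_\varepsilon))\chi a_\varepsilon\|\to\sqrt2 .$$

*(b) For fixed $\sigma>0$, all small $\varepsilon$ and all $t_*>0$,*
$$\sup_{0\le t\le t_*}\|(U_{\mathfrak a}(t)-U_0(t))\Pi\|\ge\frac12\min\Big\{1,\frac{t_*}{T(S+\delta)}\Big\}.$$

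*(c) There is a fixed $a\in L^2$, with $\hat a$ compactly supported, such that $\|(U_{\mathfrak a}(t_\varepsilon)-U_{\rm eff}(t_\varepsilon))\chi a\|$ is not $O(\varepsilon^s)$ for any $s>0$.*

*(d) In addition, there are admissible groups $U$ such that, for every fixed normalized $a\in L^2(\mathbb R)$,*
$$\frac1{T(S+\delta)}\int_0^{T(S+\delta)}\|(1-\mathbf 1_{\mathcal C})U(t)\chi a\|^2\,dt\to\frac12 .$$

Part (b) matches (3) on every time scale $t_*\ge1$. Parts (c) and (d) show that $S$ cannot be increased in Theorem 2. The perturbation $\mathfrak a$ belongs to the class considered in [NRS].

In particular, take $P$ to be the ground-state projection. Let $\mathcal T_\varepsilon$ be the supremum of the times up to which the left side of (2) is at most $1/2$ for every $\mathfrak a$ in that class. Then (4) and Theorem 3(a) give
$$\boxed{\ \lim_{\varepsilon\to0}\varepsilon^\gamma\log\mathcal T_\varepsilon=S.\ }$$
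We do not determine subexponential prefactors, and we do not claim that the power $2\gamma-1$ in (4) is optimal.

**Methods.** The upper bound combines Agmon's weighted estimates [A] with Simon's idea of confinement by transverse zero-point energy [S1]. A related Agmon metric for degenerate potentials appears in [MT].

For the lower bound, we place a small magnetic well just outside the cylinder. It has the same ground energy as the central well but a different drift velocity, so the momentum can tune the two wells into resonance. We bound the resulting splitting using the ground-state representation, as in [S2, KS], together with a barrier argument along the channel joining the wells.

Inner products are antilinear in the first variable. Constants $C$ may change from line to line and do not depend on $\varepsilon$ or $t$.

## 2. Decay of spectral subspaces

Let $q_k$ be the quadratic form of $H(k)$, with domain $\{u\in H^1:Au\in L^2\}$, and write $r=|x|$. For a Schrödinger form $q$ and a smooth partition $\sum\zeta_j^2=1$, we use the IMS localization formula
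$$q[u]=\sum_jq[\zeta_ju]-\sum_j\|u\nabla\zeta_j\|^2.$$
By scaling, for $d>0$,
$$\inf\operatorname{spec}\big(-\partial_y^2+d^2|y|^{2m}\big)=\nu_m\,d^{2/(m+1)}. \tag{5}$$

**Lemma 4.** *For each $\tau\in(0,1)$ there is $C_\tau$ such that, for all real $k$,*
$$q_k[u]\ge\int\big((1-\tau)\kappa^2r^{2\gamma-2}-C_\tau(1+k^2)\big)|u|^2\,dx.$$

*Proof.* Let $e(g)\ge0$ be the lowest eigenvalue of $-\partial_\theta^2+g^2\Theta^2$ on the circle. We claim that
$$\liminf_{g\to\infty}g^{-2/(m+1)}e(g)\ge\kappa^2. \tag{6}$$
This is immediate if $m=0$.

Otherwise, fix $\tau'\in(0,1)$ and choose a partition $\sum\zeta_j^2=1$ on the circle, independent of $g$. Take $\zeta_0$ to vanish near all the zeros of $\Theta$. Take each other $\zeta_j$ to be supported in a small arc about $\theta_j$ on which $|\Theta|\ge(1-\tau')c_j|\theta-\theta_j|^{m_j}$. The IMS formula and (5) give
$$e(g)\ge\min\Big\{C^{-1}g^2,\ \min_j\nu_{m_j}\big((1-\tau')c_jg\big)^{2/(m_j+1)}\Big\}-C.$$
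Letting $g\to\infty$ and then $\tau'\to0$ proves (6).

In polar coordinates, dropping the radial derivative gives
$$q_0[u]\ge\int r^{-2}e(r^{\alpha+1})|u|^2\,dx.$$
Since $e\ge0$ and $\gamma>1$, (6) implies $r^{-2}e(r^{\alpha+1})\ge(1-\tau/2)\kappa^2r^{2\gamma-2}-C_\tau$ for all $r>0$. Finally, $(k+A)^2\ge(1-\tau/2)A^2-2k^2/\tau$, so $q_k[u]\ge(1-\tau/2)q_0[u]-2k^2\|u\|^2/\tau$. ∎

Averaging Lemma 4 with $q_k[u]\ge\|\nabla u\|^2$ gives
$$H(k)\ge C^{-1}(-\Delta+r^{2\gamma-2})-C(1+k^2). \tag{7}$$
Thus $H(k)$ has compact resolvent.

Since $\|Au\|^2\le\|u\|\,\|H(0)u\|$, multiplication by $A$ is infinitesimally $H(0)$-bounded. Hence $H(k)=H(0)+2kA+k^2$ is a self-adjoint analytic family of type (A). Such a family with compact resolvent has a real analytic orthonormal eigenbasis with real analytic eigenvalues [K, Theorem VII.3.9]. This provides $\chi_n(k)$ and $\lambda_n(k)$.

**Lemma 5.** *For $0<\delta<S$ there is $\sigma>0$ such that, for small $\varepsilon$, all $k^2\le\Lambda$ and all $u\in\operatorname{Ran}\mathbf 1_{[0,\Lambda]}(H(k))$,*
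$$\|u\|_{H^1(\{r>R-1\})}\le\|u\|/T(S-\delta).$$

*Proof.* Choose $\tau\in(0,1)$ with $(1-\tau)(1-\tau^\gamma)S>S-\delta/2$. Set
$$F(x)=(1-\tau)\kappa\int_0^{|x|}s^{\gamma-1}\mathbf 1_{[\tau R,R-1]}(s)\,ds.$$
This function is bounded and Lipschitz, and vanishes for $r\le\tau R$. For $r\ge R-1$ it equals a constant $F_\infty$, and $F_\infty\ge(S-\delta/2)\varepsilon^{-\gamma}$ for small $\varepsilon$.

First let $u$ be a normalized eigenfunction with eigenvalue $\mu\le\Lambda$. Testing its equation against $e^{2F}u$ gives Agmon's identity
$$q_k[e^Fu]=\int(\mu+|\nabla F|^2)e^{2F}|u|^2. \tag{8}$$
By Lemma 4, it follows that $\int Ge^{2F}|u|^2\le0$, where
$$G=\tau(1-\tau)\kappa^2r^{2\gamma-2}-(C_\tau+1)(1+\Lambda).$$

Choose $\sigma\le1$ so small that $G\ge1$ on $\{r\ge\tau R\}$ for all small $\varepsilon$. On the complement, $F=0$ and $G\ge-C\varepsilon^{2-2\gamma}$. Therefore $\|e^Fu\|^2\le C\varepsilon^{2-2\gamma}$. Then (8) gives $\|\nabla(e^Fu)\|^2\le C\varepsilon^{4-4\gamma}$. Since $F$ is constant for $r\ge R-1$,
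$$\|u\|_{H^1(\{r>R-1\})}\le C\varepsilon^{2-2\gamma}/T(S-\delta/2).$$

By (7), the number of eigenvalues of $H(k)$ in $[0,\Lambda]$ is at most the number of eigenvalues of $-\Delta+r^{2\gamma-2}$ below $C\varepsilon^{2-2\gamma}$. Impose Neumann conditions on the boundary of a centered square of side $C'/\varepsilon$, with $C'$ large. The exterior contributes no such eigenvalues, and the square contributes $O(\varepsilon^{-2\gamma})$.

Expanding a general $u$ in eigenfunctions therefore loses only a power of $\varepsilon$. This is absorbed by $T(\delta/2)$. ∎

## 3. Proofs of Theorems 1 and 2

Both theorems follow from an approximate conservation law that uses the equation only inside $\mathcal C$.

**Lemma 6.** *For $0<\delta<S$ there is $\sigma>0$ such that the following holds for small $\varepsilon$. If $\phi_0\in\operatorname{Ran}\Pi$, $\phi(t)=U_0(t)\phi_0$, and $\psi$ is a local solution with $\sup_t\|\psi(t)\|\le M$, then*
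$$|\langle\phi(t),\psi(t)\rangle-\langle\phi_0,\psi(0)\rangle|\le\frac{1+|t|}{T(S-\delta)}\,M\|\phi_0\|.$$

*Proof.* Take $\sigma$ from Lemma 5 with $\delta/2$ in place of $\delta$. Choose $\zeta(x)\in C_c^\infty(\{r<R\})$ with $\zeta=1$ for $r\le R-1$ and $\|\zeta\|_{C^2}\le C$. It commutes with $\varepsilon D_z+A$, so
$$[H_\varepsilon,\zeta]=-2\nabla\zeta\cdot\nabla_x-\Delta\zeta.$$
Lemma 5 and Plancherel's theorem give, for all $t$,
$$\|(1-\zeta)\phi(t)\|+\|[H_\varepsilon,\zeta]\phi(t)\|\le C\|\phi_0\|/T(S-\delta/2). \tag{9}$$

We check that $\zeta\phi$ is a legitimate test function. For fixed $\varepsilon$, the operators $H_\varepsilon$, $D_z$ and $\nabla_x$ are bounded on $\operatorname{Ran}\Pi$, and $A$ is bounded on $\mathcal C$. Hence $\Delta_{x,z}\zeta\Pi$ is bounded, and $\zeta\phi\in C^1(\mathbb R;H^2_0(\mathcal C))$. The equation for $\psi$ gives $\psi|_{\mathcal C}\in C^1(\mathbb R;H^{-2}(\mathcal C))$.

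We may therefore differentiate:
$$i\varepsilon^2\frac d{dt}\langle\zeta\phi,\psi\rangle=\langle H_\varepsilon\zeta\phi,\psi\rangle-\langle\zeta H_\varepsilon\phi,\psi\rangle=\langle[H_\varepsilon,\zeta]\phi,\psi\rangle.$$
Integrate, and use (9) both for the integrand and to remove $\zeta$ at the endpoints. The resulting bound is
$$C(1+\varepsilon^{-2}|t|)M\|\phi_0\|/T(S-\delta/2).$$
This suffices, since $C\varepsilon^{-2}\le T(\delta/2)$ for small $\varepsilon$. ∎

**Proof of Theorem 1.** Apply Lemma 6 to $\psi(t)=U(t)g$ and take the supremum over $\|g\|=1$. We obtain
$$\|U(t)^*U_0(t)\phi_0-\phi_0\|\le(1+|t|)\|\phi_0\|/T(S-\delta).$$
Since $U(t)$ is unitary, this is (3).

Now let $H(0)g=\lambda g$ with $\|g\|=1$. Then
$$\|(H(k)-\lambda)g\|=\|(2kA+k^2)g\|\le2\sqrt\lambda\,|k|+k^2.$$
For $\Lambda\ge2\lambda$, the spectral theorem gives $\|\mathbf 1_{(\Lambda,\infty)}(H(k))g\|\le C(|k|+k^2)/\Lambda$. On the fibers with $k^2>\Lambda$, we use instead $1\le k^2/\Lambda$. Setting $k=\varepsilon p$ yields, for any fixed $\sigma>0$,
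$$\|(1-\Pi)P(1+D_z^2)^{-1}\|\le C\varepsilon/\Lambda=C'\varepsilon^{2\gamma-1}. \tag{10}$$
After increasing the constant, this also holds when $\Lambda<2\lambda$. Together, (3) and (10) prove (4). ∎

**Proof of Theorem 2.** Write $\psi_0=\sum\chi_na_n$, and let $J$ be a finite set of indices. Define $\phi$ by
$$\hat\phi(t,\cdot,p)=\mathbf 1_{\{|\varepsilon p|\le1\}}\sum_{n\in J}e^{-it\lambda_n(\varepsilon p)/\varepsilon^2}\chi_n(\varepsilon p)\hat a_n(p).$$
Then $\phi(t)=U_0(t)\phi(0)$ and $\|\phi(0)\|\le\|\psi_0\|$. Also $\phi(0)\in\operatorname{Ran}\Pi$ for small $\varepsilon$, because $\Lambda\to\infty$.

Analyticity gives $\|\mathbf 1_{\{|k|\le1\}}\chi_n(k)-\chi_n\|\le C_n\min(1,|k|)$. Hence, for every $t$,
$$\|\phi(t)-U_{\rm eff}(t)\psi_0\|\le\eta:=\Big(\sum_{n\notin J}\|a_n\|^2\Big)^{1/2}+\sum_{n\in J}C_n\big\|\min(1,\varepsilon|p|)\hat a_n\big\|.$$

Expand $\|\psi^\varepsilon(t)-\phi(t)\|^2$, use $\|\psi^\varepsilon(t)\|\le\|\psi_0\|$, and apply Lemma 6 with $\delta/2$. For $|t|\le T(S-\delta)$ this gives
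$$\|\psi^\varepsilon(t)-\phi(t)\|^2\le\|\psi_0-\phi(0)\|^2+4\|\psi_0\|^2/T(\delta/2).$$
Consequently,
$$\mathcal E_\varepsilon\le2\eta+2\|\psi_0\|/T(\delta/4).$$

For (a), let $\varepsilon\to0$, using dominated convergence, and then enlarge $J$. For (b), take $J=\{n\}$ and use $\min(1,\varepsilon|p|)\le(\varepsilon|p|)^s$.

For (c), replacing $\lambda_n$ by $\lambda_{n,N}$ changes the Fourier multiplier by at most $C\varepsilon^{N-1}|t||p|^{N+1}$ if $|\varepsilon p|\le1$, and by at most $2\varepsilon|p|$ otherwise. With (b), this proves (c) for $|t|\le T(S-\delta)$. For larger times the claimed bound is trivial, because the left side is at most $2\|a\|$. ∎

## 4. Proof of Theorem 3

We use the standard fact that the lowest eigenvalue of each Schrödinger operator below is simple and has a strictly positive eigenfunction [RS, §XIII.12]. All eigenfunctions are taken real. They are $C^1$, since the potentials are locally bounded.

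### Step 1. The second well

Rotate the coordinates so that
$$|\Theta(\theta)|=(c+o(1))|\theta|^m\qquad(\theta\to0). \tag{11}$$
When $m=0$, this means that $|\Theta|$ attains its minimum at $\theta=0$. Put
$$A_1=A,\qquad A_2(x)=\beta|x|^{\alpha-m}|x_2|^m,\qquad\beta\ne0.$$
Both functions satisfy (H). Let $e_j(k)$ and $g_j(k)>0$ be the ground energy and normalized ground state of $-\Delta+(k+A_j)^2$.

By scaling, $e_2(0)$ is a positive multiple of $|\beta|^{2/(\alpha+1)}$. Moreover, $e_2'(0)=2\int A_2\,g_2(0)^2$ is nonzero and changes sign with $\beta$. We can therefore fix $\beta$ so that
$$e_1(0)=e_2(0)=:\lambda_*,\qquad e_1'(0)\ne e_2'(0). \tag{12}$$

For $0<\rho<r_0$, let $b=r_0+\rho$, $X_*=(b,0)$ and $\mathcal D=B(X_*,\rho)$. Define
$$\tilde A(X)=\begin{cases}A_2(X-X_*),&X\in\mathcal D,\\ A(X),&X\notin\mathcal D,\end{cases}\qquad \mathfrak a=\tilde A-A.$$
Then $\mathfrak a$ is bounded, compactly supported and zero for $|X|<r_0$.

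By (11), $|A(X)|=(c+o(1))r_0^{\alpha-m}|X_2|^m$ on $\mathcal D$ as $\rho\to0$. Since $\alpha>m$, we can fix $\rho$ so small that, for some $c_\rho\in(0,1]$,
$$\frac{\kappa b^\gamma}\gamma<S+\frac\delta2,\qquad |\tilde A|\le|A|\ \text{ on }\mathbb R^2,\qquad |\tilde A|\ge c_\rho|A|\ \text{ off }B(X_*,\rho/2). \tag{13}$$

Set $\tilde A_\varepsilon(x)=\varepsilon^{-\alpha}\tilde A(\varepsilon x)$ and consider
$$\tilde H(k,w)=-\Delta+(k+\tilde A_\varepsilon)^2+w\mathbf 1_{\mathcal D}(\varepsilon x),\qquad |k|,|w|\le\varepsilon^{1/4}.$$
The fibers of $H_\varepsilon^{\mathfrak a}$ correspond to $w=0$. The parameter $w$ is needed only for part (d). All estimates below are uniform in $(k,w)$.

For fixed $\varepsilon$, the operator $\tilde H(k,w)$ differs from $H(k)$ by a bounded potential that is polynomial in $(k,w)$. Its resolvent is thus compact and norm continuous in $(k,w)$. Let $\tilde q$ be its form, and let $E_1<E_2\le E_3\le\cdots$ be its eigenvalues. Choose orthonormal eigenfunctions $u_i$ with $u_1>0$.

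### Step 2. Tuning the wells into resonance

Put $y_1=0$ and $y_2=X_*/\varepsilon$. On $B(y_j,\rho/\varepsilon)$ we have $\tilde A_\varepsilon=A_j(\cdot-y_j)$.

Choose a partition $\zeta_0^2+\zeta_1^2+\zeta_2^2=1$ consisting of fixed smooth nonnegative functions of $\varepsilon x$. For $j=1,2$, require that $\zeta_j$ be supported in $B(y_j,\rho/\varepsilon)$ and equal to $1$ on $B(y_j,\rho/(2\varepsilon))$. Define
$$f_j=\zeta_j\,g_j(k)(\cdot-y_j),\qquad \mu_1=e_1(k),\qquad\mu_2=e_2(k)+w.$$
Then $\mu_j=\lambda_*+o(1)$, and the $f_j$ are nonnegative with disjoint supports. Lemma 5, applied to $A_j$ with $\rho/2$ in place of $r_0$, gives
$$\|f_j\|=1+O(\varepsilon^\infty),\qquad\|(\tilde H-\mu_j)f_j\|=O(\varepsilon^\infty). \tag{14}$$
Here $O(\varepsilon^\infty)$ means $O(\varepsilon^N)$ for every $N$.

We next bound $E_3$ from below. Let $2d>0$ be the smaller of the first spectral gaps of $-\Delta+A_j^2$, $j=1,2$. If $u\perp f_1,f_2$, then $\zeta_ju\perp g_j(k)(\cdot-y_j)$. Hence
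$$\tilde q[\zeta_ju]\ge(\lambda_*+2d-o(1))\|\zeta_ju\|^2,\qquad j=1,2.$$
On the support of $\zeta_0$ we have $r\ge\rho/(2\varepsilon)$. By (13) and Lemma 4,
$$\tilde q[\zeta_0u]\ge\tfrac12c_\rho^2\,q_0[\zeta_0u]-C\|\zeta_0u\|^2\ge(C^{-1}\varepsilon^{2-2\gamma}-C)\|\zeta_0u\|^2.$$
The IMS error is $O(\varepsilon^2)\|u\|^2$. The min–max principle therefore gives $E_3\ge\lambda_*+d$ for small $\varepsilon$.

By (14) and the spectral theorem, each $f_j$ lies within $O(\varepsilon^\infty)$ of $\operatorname{span}(u_1,u_2)$. Thus the real $2\times2$ matrix $M_{ij}=\langle u_i,f_j\rangle$ is orthogonal up to $O(\varepsilon^\infty)$, and
$$u_i=\sum_{j=1}^2M_{ij}f_j+O(\varepsilon^\infty),\qquad(E_i-\mu_j)M_{ij}=O(\varepsilon^\infty). \tag{15}$$
In particular, $E_1,E_2=\lambda_*+o(1)$. The variational principle also gives $E_1\le\min(\mu_1,\mu_2)+O(\varepsilon^\infty)$.

Suppose $|\mu_1-\mu_2|\ge\varepsilon^3$. By (15), $M_{1j}=O(\varepsilon^\infty)$ for the index $j$ with the larger $\mu_j$. The other entry of the first row is nonnegative, so it equals $1+O(\varepsilon^\infty)$. Hence $M_{11}-M_{12}$ has the sign of $\mu_2-\mu_1$.

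Call $(k,w)$ **balanced** if $M_{11}=M_{12}$. The function $M_{11}-M_{12}$ is continuous in $(k,w)$, so the intermediate value theorem gives two facts for small $\varepsilon$.

* **(B1)** There is a balanced point $(k_\varepsilon,0)$ with $|k_\varepsilon|<\varepsilon^2$. Indeed, by (12), the values of $\mu_2-\mu_1$ at $(\pm\varepsilon^2,0)$ have opposite signs and size comparable to $\varepsilon^2$.
* **(B2)** For each $|k|\le\varepsilon^{1/2}$ there is a balanced point $(k,w)$. Here we compare $w=\pm\varepsilon^{1/4}$.

For the rest of this step and in Steps 3 and 4, let $(k,w)$ be balanced. After choosing the sign of $u_2$, (15) becomes
$$u_1=\frac{f_1+f_2}{\sqrt2}+O(\varepsilon^\infty),\qquad u_2=\frac{f_1-f_2}{\sqrt2}+O(\varepsilon^\infty)\qquad\text{in }L^2. \tag{16}$$

Thus $u_i(\cdot+y_j)\to\pm g_j(0)/\sqrt2$ in $L^2(B(0,3))$, with the minus sign only for $i=j=2$. By the eigenvalue equations, the Laplacians converge there too. Interior $H^2$ estimates and Sobolev embedding give uniform convergence on $B(0,2)$. With $v=u_2/u_1$, we conclude that
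$$u_1(y_j)\ge C^{-1},\qquad v\to1\ \text{on }B(y_1,2),\qquad v\to-1\ \text{on }B(y_2,2), \tag{17}$$
and both limits are uniform.

### Step 3. A lower bound along the channel

Let $\ell=\varepsilon^{\gamma-1}$ and $Q=[0,b/\varepsilon]\times[-\ell,\ell]$. We claim that
$$u_1^2\ge C^{-1}/T(S+\delta/2)\qquad\text{on }Q. \tag{18}$$

*Choice of constants.* For an integer $N$, a number $\tau>0$ and $1\le n\le N$, put
$$d_n=c(nb/N)^{\alpha-m},\qquad\omega_n=\kappa(nb/N)^{\gamma-1}+\tau.$$
By (13) and convergence of Riemann sums, we can fix $N$ and $\tau$ so that
$$\frac bN\sum_{n=1}^N\omega_n\le S+\delta/2. \tag{19}$$

Since $\alpha-m=(\gamma-1)(m+1)$, formula (5) shows that the spectrum of $-\partial_y^2+d_n^2|y|^{2m}$ starts at $(\omega_n-\tau)^2$. Fix $W\ge1$ so large that its lowest Dirichlet eigenvalue $\eta_n$ on $(-W,W)$ satisfies $\eta_n<\omega_n^2$ for all $n\le N$. Let $\varphi_n\ge0$ be the corresponding eigenfunction, normalized by $\max\varphi_n=1$. These choices do not depend on $\varepsilon$.

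*Rescaling.* Put $L=b\varepsilon^{-\gamma}$ and $h(\xi)=u_1(\ell\xi)$. Then $h>0$ and $\Delta h=Vh$, where
$$V(\xi)=\ell^2\big[(k+\tilde A_\varepsilon(\ell\xi))^2+w\mathbf 1_{\mathcal D}(\varepsilon\ell\xi)-E_1\big].$$
We work on the strip $\Sigma=[-2,L+2]\times[-W-1,W+1]$. The identity $(\gamma-1)(\alpha+1)=\gamma(\alpha-m)$ gives
$$\ell|A(\ell\xi)|=(\varepsilon^\gamma|\xi|)^{\alpha-m}\cdot|\xi|^m|\Theta(\arg\xi)|.$$

Both factors are bounded on $\Sigma$. By (11), the second tends to $c|\xi_2|^m$ as $\xi_1\to\infty$, uniformly in $\xi_2$. The first is $o(1)$ for $\xi_1\le\varepsilon^{-\gamma/2}$. Using $|\tilde A_\varepsilon|\le|A|$ and $\ell\to0$, we obtain, uniformly on $\Sigma$,
$$|V|\le C,\qquad V\le c^2|\varepsilon^\gamma\xi_1|^{2(\alpha-m)}|\xi_2|^{2m}+o(1). \tag{20}$$

Harnack's inequality for positive solutions with bounded potential [GT, Theorem 8.20] now gives
$$h(s,y)\ge C_1^{-1}h(s,0)\qquad(0\le s\le L,\ |y|\le W), \tag{21}$$
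with $C_1$ independent of $s$ and $\varepsilon$.

*Barriers.* Let $s<s'$ lie in $I_n=[(n-1)L/N,\,nL/N]$. On the rectangle $[s,s'+1]\times[-W,W]$, define
$$\underline h(\xi)=C_1^{-1}h(s,0)\,\varphi_n(\xi_2)\,\frac{\sinh\big(\omega_n(s'+1-\xi_1)\big)}{\sinh\big(\omega_n(s'+1-s)\big)}.$$
It satisfies $(-\Delta+V_n)\underline h=0$, where
$$V_n=d_n^2|\xi_2|^{2m}+\omega_n^2-\eta_n>0.$$

By (20), $V\le V_n$ on this rectangle for small $\varepsilon$, so $(-\Delta+V_n)h\ge0$. On the left side of the rectangle, $\underline h\le h$ by (21). On the other three sides, $\underline h=0$. The weak maximum principle [GT, Theorem 8.1] gives $h\ge\underline h$ throughout. Evaluating at $(s',0)$ yields
$$h(s',0)\ge C^{-1}e^{-\omega_n|s'-s|}h(s,0). \tag{22}$$
The reflected barrier proves (22) for $s'<s$ in $I_n$.

Given $s\in[0,L]$, iterate (22) from $0$ to $s$, and separately from $L$ to $s$. This takes at most $N+1$ steps in total. Multiplying the two bounds gives
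$$h(s,0)^2\ge C^{-N-1}\exp\Big(-\frac LN\sum_n\omega_n\Big)h(0,0)\,h(L,0).$$
Since $h(0,0)=u_1(y_1)$ and $h(L,0)=u_1(y_2)$, the claim (18) follows from (17), (19) and (21).

### Step 4. The splitting and the oscillation

For real $\varrho\in C_c^\infty(\mathbb R^2)$, the two eigenvalue equations give
$$\int u_1^2|\nabla(\varrho v)|^2=\tilde q[\varrho u_2]-E_1\|\varrho u_2\|^2=(E_2-E_1)\|\varrho u_2\|^2+\|u_2\nabla\varrho\|^2.$$
Take $0\le\varrho\le1$ with $\varrho=1$ on $Q$, and let $\|\nabla\varrho\|_\infty\to0$. Then
$$E_2-E_1\ge\int_Qu_1^2|\nabla v|^2.$$

By (17), $v$ changes by at least $1$ along each horizontal segment crossing $Q$. By Cauchy–Schwarz, $\int|\partial_1v|^2dx_1\ge\varepsilon/b$ on each such segment. With (18), this gives
$$E_2-E_1\ge C^{-1}\varepsilon^\gamma/T(S+\delta/2).$$
Hence $\Omega=(E_2-E_1)/(2\varepsilon^2)$ satisfies
$$\Omega\,T(S+\delta)\to\infty, \tag{23}$$
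uniformly over balanced points.

We have $\chi=f_1+o(1)$ in $L^2$. So (16) gives, uniformly in $t\in\mathbb R$,
$$e^{-it\tilde H/\varepsilon^2}\chi=e^{-it(E_1+E_2)/(2\varepsilon^2)}\big(\cos(\Omega t)f_1+i\sin(\Omega t)f_2\big)+o(1).$$
The function $f_1$ is supported inside $\{r<R\}$, and $f_2$ outside it. Therefore
$$\big\|\mathbf 1_{\{r\ge R\}}e^{-it\tilde H/\varepsilon^2}\chi\big\|^2=\sin^2(\Omega t)+o(1), \tag{24}$$
uniformly in $t$ and over balanced points.

### Step 5. Conclusion

**(a)** Take the balanced point $(k_\varepsilon,0)$ from (B1), and set $t_\varepsilon=\pi/(2\Omega)$. By (23), $t_\varepsilon\le T(S+\delta)$ for small $\varepsilon$.

For fixed $\varepsilon$, the map $k\mapsto e^{-it_\varepsilon\tilde H(k,0)/\varepsilon^2}\chi$ is continuous. By (24), there is therefore an open interval $J_\varepsilon\subset(-\varepsilon^2,\varepsilon^2)$ about $k_\varepsilon$ such that
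$$\sup_{k\in J_\varepsilon}\big\|\mathbf 1_{\{r<R\}}e^{-it_\varepsilon\tilde H(k,0)/\varepsilon^2}\chi\big\|\to0.$$
Choose a normalized $a_\varepsilon$ with $\hat a_\varepsilon$ supported in $J_\varepsilon/\varepsilon$. The first limit in (a) follows from Plancherel's theorem.

By (10), $\|(1-\Pi)\chi a_\varepsilon\|\to0$ for every fixed $\sigma$. Lemma 5 then shows that the mass of $U_0(t_\varepsilon)\chi a_\varepsilon$ outside $\mathcal C$ tends to zero. The two evolved states are thus asymptotically orthogonal, which gives the second limit.

**(b)** Let $f(t)=\|(U_{\mathfrak a}(t)-U_0(t))\Pi\|$. By (a) and (10), $f(t_\varepsilon)\ge1$ for small $\varepsilon$. Since $\Pi$ commutes with $U_0$, the identity
$$U_{\mathfrak a}(t+s)-U_0(t+s)=U_{\mathfrak a}(t)\big(U_{\mathfrak a}(s)-U_0(s)\big)+\big(U_{\mathfrak a}(t)-U_0(t)\big)U_0(s)$$
shows that $f$ is subadditive. With $n=\lceil t_\varepsilon/t_*\rceil$, we have $t_\varepsilon/n\le t_*$ and
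$$f(t_\varepsilon/n)\ge\frac1n\ge\frac12\min\{1,t_*/t_\varepsilon\}.$$
This proves (b), since $t_\varepsilon\le T(S+\delta)$.

**(c)** On the Hilbert space $\{a\in L^2:\operatorname{supp}\hat a\subset[-1,1]\}$, consider the bounded operators
$$a\mapsto|\log\varepsilon|\,\big(U_{\mathfrak a}(t_\varepsilon)-U_{\rm eff}(t_\varepsilon)\big)\chi a.$$
The group $U_{\rm eff}$ preserves the transverse profile $\chi$. By (a), the norms of these operators therefore tend to infinity. The uniform boundedness principle, applied along a sequence $\varepsilon\to0$, gives a fixed $a$ on which they are unbounded. This proves (c).

**(d)** For $|k|\le\varepsilon^{1/2}$, let $w_\varepsilon(k)$ be the least $w$ such that $(k,w)$ is balanced. By (B2) and compactness of the balanced set, this function exists and is lower semicontinuous, hence Borel. Extend it by zero to all other $k$.

The operator
$$H_\varepsilon^{\mathfrak a}+\mathbf 1_{\mathcal D}(\varepsilon x)\,w_\varepsilon(\varepsilon D_z)$$
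is self-adjoint and agrees with $H_\varepsilon$ on $C_c^\infty(\mathcal C)$. Its group $U$ is therefore admissible.

Every fiber with $|p|\le\varepsilon^{-1/2}$ is balanced. By (23) and (24), the exterior mass in these fibers, averaged over $[0,T(S+\delta)]$, is $\frac12+o(1)$ uniformly in $p$. Integrate against $|\hat a(p)|^2dp$. The fibers with $|p|>\varepsilon^{-1/2}$ contribute $o(1)$, which proves (d). ∎
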